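\documentclass[notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pa}{\partial}
\newcommand{\da}{\dagger}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Converse theorem on gauge fixing at the action level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motohashi, Suyama and Takahashi showed that a complete gauge fixing can be imposed in the action without losing equations of motion. We prove a converse for nonlinear field theories of any order in any dimension $D$. The deciding property is whether the gauge can be reached without integration, i.e., whether $U=PQ$, where $U$ is the linearized gauge condition, $P$ is the Faddeev-Popov operator and $Q$ is some differential operator. This is weaker than completeness. If it holds on the gauge surface, no equation is lost. If it fails at a single analytic solution then, under stated nondegeneracy hypotheses, the full gauge-fixed equations have exact solutions arbitrarily close to it that violate the original equations. When all gauge functions are fixed, these solutions depend on at least one function of $D-1$ variables, and both the criterion and completeness reduce to a rank test of explicit size. As applications, every local fixing of all the coordinates in the Einstein-Hilbert action creates non-Einstein solutions near a background with a Killing vector, whereas the incomplete zero-shift gauge is harmless wherever an explicit Wronskian is nonzero.
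\end{abstract}
\maketitle

\section{Introduction}

A gauge condition can be imposed on the equations of motion (EOMs) or on the action. The second procedure is usually more economical, but it can admit solutions that the original theory does not have. Familiar examples are the static charge density of electrodynamics in the temporal gauge, and the arbitrary cosmological constant that appears when the determinant of the metric is fixed. We call such solutions spurious.

The general result on this issue is due to Motohashi, Suyama and Takahashi (MST)~\cite{MST}, following work on the Hamiltonian formalism~\cite{HT,Pons} and on cosmological perturbations~\cite{Lagos}. They proved that nothing is lost if the gauge fixing is complete, i.e., if it determines the gauge functions uniquely. On the evidence of examples, they advised against imposing incomplete conditions in the action. They also left open how to test completeness for several gauge functions in more than one dimension. Later work has related their criterion to the Hamiltonian one in the algebraic case~\cite{Manchanda}, found the spurious solutions of particular gauges~\cite{KMR,GR}, and studied gauge fixing in linear systems~\cite{LP,Linear}. To our knowledge, no converse has been proved for general nonlinear field theories.

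There are two obstacles to a converse. First, its naive form is false, since some incomplete gauge fixings are harmless. Second, the Noether identity gives only a necessary condition on the Lagrange multipliers of the gauge conditions. A nonzero solution of this condition need not extend to a solution of the coupled nonlinear system, for which no normal form is available in general.

In this paper, we identify the property that replaces completeness, and prove that its failure produces exact spurious solutions. We also bound their number from below. For derivative-free conditions that fix all the gauge functions, the bound equals the amount of residual gauge freedom. Under the usual regularity assumption, completeness on shell is then necessary and sufficient for generic solutions of the original theory to have no spurious neighbors.

Our tools are classical. We use the existence theory of Riquier and Janet~\cite{Ritt,RRW,Robertz}, Artin approximation~\cite{Artin}, and the dimension theory of differential operators~\cite{SK,Johnson,Bjork}. The passage from formal to exact solutions adapts ideas of Ritt, Seidenberg and Malgrange~\cite{Ritt,Seidenberg,Malgrange}. What is new is the converse theorem and its consequences for gauge theories.

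We exhibit the two obstacles in \S\ref{sec:toy} and prove the theorem in \S\ref{sec:proof}. The counting and the rank test are derived in \S\ref{sec:crit}. Applications follow in \S\ref{sec:app}, comments on the literature in \S\ref{sec:comments}, and conclusions in \S\ref{sec:conc}. An existence lemma is proved in Appendix~\ref{app}.

\section{Toy models}
\label{sec:toy}

Consider first the model of~\cite{MST},
\be
L=\tfrac12(\dot x-\ddot y)^2,\qquad \delta x=\dot\xi,\qquad \delta y=\xi ,
\ee
whose EOMs obey $\E_y=\dot\E_x$. The conditions $x=0$ and $\dot y=0$ both vary by $\dot\xi$. They therefore have the same Faddeev-Popov operator and are equally incomplete.

The Lagrangian $L+\lambda x$ gives $\E_x=-\lambda$ and $\E_y=0$, and has the spurious solution $y=-\lambda t^3/6$ with constant $\lambda$. The Lagrangian $L+\lambda\dot y$ gives $\E_x=0$, hence $\E_y=0$, and has no spurious solution. The difference lies in how the gauge is reached. The first condition requires $\xi=-\int x\,dt$, while the second is reached by $\xi=-y$, with no integration.

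To see the second obstacle, take fields $a_\mu,b,\chi^\mu$ in two dimensions, with
\be\label{toy2}
L=b\,(\pa_0a_1-\pa_1a_0),\qquad f=\pa_\mu\chi^\mu-a_\mu\chi^\mu+b .
\ee
The gauge symmetries are $\delta a_\mu=\pa_\mu\theta$ and arbitrary shifts of $\chi^\mu$. Varying $\chi^\mu$ and $b$ in $L+\lambda f$ gives
\be
\pa_\mu\lambda+a_\mu\lambda=0,\qquad \pa_0a_1-\pa_1a_0=-\lambda .
\ee
The theory linearized around vanishing fields has spurious solutions with constant $\lambda$. However, the curl of the first equation, combined with the second, gives $\lambda^2=0$. The full theory thus has no spurious solution, and a converse theorem must exclude obstructions of this kind.

\section{Proof of the theorem}
\label{sec:proof}

\subsection{Setup}

Let $L$ be a Lagrangian for $n$ fields $\phi$ in $D$ dimensions, invariant up to a total derivative under $\delta\phi=R\xi$. Here $R(\phi)$ is an $n\times m$ matrix of differential operators. The EOMs $\E$ satisfy the Noether identity $R^\da\E=0$, where a dagger denotes the formal adjoint. Consider $m_g\le m$ gauge conditions $f=0$. Let $U(\phi)$ be the linearization of $f$, and let
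\be
P=UR
\ee
be the $m_g\times m$ Faddeev-Popov operator. We assume that $L$, $f$ and the coefficients of $R$ are real-analytic functions of $x$ and of finitely many derivatives of $\phi$.

As in~\cite{MST}, the gauge-fixed Lagrangian is $L+\lambda_If^I$. Its EOMs are
\be\label{fixed}
G\equiv\E+U^\da\lambda=0,\qquad f=0,
\ee
and the Noether identity gives, for all $\phi$ and $\lambda$,
\be\label{noether}
R^\da G=P^\da\lambda .
\ee
A solution of \eqref{fixed} is \emph{genuine} if $\E$ vanishes identically, and \emph{spurious} otherwise. All statements are local, and no boundary conditions are imposed. The $N$-jet of a field at $x$ consists of $x$ and the derivatives of the field up to order $N$. A neighborhood of an infinite jet restricts $x$ and finitely many derivatives.

We call the gauge fixing \emph{integration-free} if there is a matrix $Q$ of differential operators such that
\be\label{crit}
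U=PQ .
\ee
This says that any variation $\delta\phi$ is brought into the gauge by the transformation with $\xi=-Q\,\delta\phi$.

Now fix an analytic solution $\phi_0$ of $\E=f=0$ on a connected open set $X$, and denote evaluation on it by a subscript $0$. The linearization $H$ of $\E$ at $\phi_0$ is self-adjoint and obeys $R_0^\da H=0$, so $HR_0=0$. Let $K$ be the field of quotients of analytic functions on $X$, and let $\Dr=K[\pa_1,\dots,\pa_D]$. The gauge fixing is integration-free \emph{at $\phi_0$} if $U_0=P_0Q$ with $Q$ over $\Dr$. For $m_g=m$, it is \emph{complete at $\phi_0$} if $P_0\xi=0$ has no nonzero local analytic solution.

For a matrix $A$ over $\Dr$, write $\Dr A$ for the module generated by its rows, and $\Dr_NA$ for the $K$-span of their derivatives of order at most $N$. A property holds at \emph{generic} points if it holds off the zero set of a nonzero analytic function. We use two standard facts about linear systems~\cite{Ritt,Robertz}.
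\begin{itemize}
\item[(F1)] Suppose that the rows of $C$ generate all rows $Z$ with $ZA=0$. Then, at generic points, $Au=g$ has a local analytic solution for every analytic $g$ with $Cg=0$.
\item[(F2)] Given $B$ and $N$, let $u$ run over the local analytic solutions of $Au=0$. At generic points, the $N$-jets of $Bu$ form a vector space of dimension $\dim_K(\Dr_NB+\Dr A)/\Dr A$.
\end{itemize}

The converse requires the following hypotheses at $\phi_0$.
\begin{itemize}
\item[(H1)] At generic points, $H\psi=J$ has a local analytic solution for every analytic $J$ with $R_0^\da J=0$.
\item[(H2)] The rows of $P_0$ are linearly independent over $\Dr$.
\item[(H3)] There is an operator $C(\phi)$, analytic near $\phi_0$, such that the coefficients of $CP^\da$ are combinations of $f$ and its derivatives, and the rows of $C_0$ generate all rows $Z$ with $ZP_0^\da=0$.
\end{itemize}
By (F1), hypothesis (H1) holds if $R_0^\da$ generates all Noether identities of the linearized theory. Hypothesis (H2) makes $P_0\xi=g$ solvable for every $g$, so it says that $f=0$ is an accessible gauge.

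If $m_g=m$, then (H2) makes $P_0$ and $P_0^\da$ invertible over the skew field of fractions of $\Dr$, and (H3) holds with $C=0$. Thus (H3) matters only for partial gauge fixings. It holds, for instance, for the unimodular condition, where $P^\da$ is a gradient and $C$ is a curl. It cannot be dropped, because the model \eqref{toy2} satisfies (H1) and (H2).

Finally, define
\be
\rho(N)=\dim_K\,(\Dr_NU_0^\da+\Dr P_0^\da)/\Dr P_0^\da .
\ee
Taking the adjoint of \eqref{crit} shows that $\rho(N)>0$ for all $N\ge0$ exactly when the gauge fixing is not integration-free at $\phi_0$.

\subsection{Main theorem}

\noindent{\bf Theorem.} {\it
\begin{enumerate}
\item[(i)] If \eqref{crit} holds on all configurations with $f=0$ in an open set of jets, then \eqref{fixed} has no spurious solution in that set.
\item[(ii)] Let (H1)--(H3) hold at $\phi_0$, and suppose that the gauge fixing is not integration-free there. Then every neighborhood of the jet of $(\phi,\lambda)=(\phi_0,0)$ at any $x_0\in X$ contains jets of exact analytic spurious solutions of \eqref{fixed}. More precisely, for each $N$ there are a point $x_1$ and a family of analytic solutions, with jets at $x_1$ in that neighborhood, for which the $N$-jets of $\E$ at $x_1$ fill a submanifold of dimension $\rho(N)$.
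\item[(iii)] If $m_g=m$ in (ii), there is an integer $\sigma\ge1$ such that
\be\label{count}
\rho(N)=\sigma\,\frac{N^{D-1}}{(D-1)!}+O(N^{D-2}).
\ee
\item[(iv)] Let $m_g=m$, let (H2) hold, and let $U_0$ have a right inverse over $\Dr$, as it does when $f$ contains no derivatives. Then the gauge fixing is integration-free at $\phi_0$ if and only if it is complete at $\phi_0$. If it is not, $\sigma$ equals the number of arbitrary functions of $D-1$ variables in the residual gauge transformations.
\end{enumerate}}

The growth \eqref{count} is that of the Taylor coefficients of $\sigma$ functions of $D-1$ variables. In this sense the spurious solutions depend on at least $\sigma$ such functions.

Part (i) contains the theorem of MST. Their complete gauge fixings are those for which a square block $P'$ of $P$ has a differential inverse, and we may then take $Q$ to be $P'^{-1}U$ padded with zeros. For a linear theory with linear gauge conditions, (H3) is automatic. Parts (i) and (ii) then show that, given (H1) and (H2), condition \eqref{crit} is necessary and sufficient.

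\medskip
\noindent{\it Proof of (i).}
By \eqref{noether}, a solution of \eqref{fixed} has $P^\da\lambda=0$. Hence $\E=-U^\da\lambda=-Q^\da P^\da\lambda=0$. \hfill$\square$

\medskip
\noindent{\it Proof of (ii).}
Fix $N$. Since generic points are dense, we may move $x_0$ slightly and assume that it is generic. We work with analytic germs at $x_0$. By (F2), there are $M=\rho(N)$ solutions $\lambda^{(1)},\dots,\lambda^{(M)}$ of $P_0^\da\lambda=0$ for which the $N$-jets of $U_0^\da\lambda^{(j)}$ at $x_0$ are linearly independent.

Introduce parameters $\epsilon=(\epsilon_1,\dots,\epsilon_M)$. Write $O_k$ for a formal series in $\epsilon$ with no terms of degree below $k$, and $[\,\cdot\,]_k$ for the part of degree $k$. We shall construct $\phi=\phi_0+O_1$ and $\lambda=\sum_j\epsilon_j\lambda^{(j)}+O_2$ such that, successively for $k=1,2,\dots$,
\be\label{induction}
G=O_k,\qquad f=O_k,\qquad P^\da\lambda=O_{k+1}.
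\ee
For $k=1$, this is satisfied by $\phi_0$ and $\sum_j\epsilon_j\lambda^{(j)}$.

Assume \eqref{induction} for some $k$. The part of degree $k$ of \eqref{noether} reads $R_0^\da[G]_k=0$. By (H1), (H2) and (F1), we can find $\psi$ and $\xi$, homogeneous of degree $k$ in $\epsilon$, with
\be
H\psi=-[G]_k,\qquad P_0\xi=-[f]_k-U_0\psi .
\ee
Replace $\phi$ by $\phi+\psi+R_0\xi$. Up to $O_{k+1}$, this changes $\E$ by $H\psi$, because $HR_0=0$, and changes $f$ by $U_0\psi+P_0\xi$. Since $\lambda=O_1$, it changes $U^\da\lambda$ and $P^\da\lambda$ only by $O_{k+1}$. Thus $G$, $f$ and $P^\da\lambda$ are now all $O_{k+1}$.

By (H3), $CP^\da\lambda$ is bilinear in the derivatives of $f$ and of $\lambda$, so it is $O_{k+2}$. Therefore $C_0[P^\da\lambda]_{k+1}=0$. By (F1), there is a $\mu$ of degree $k+1$ with
\be
P_0^\da\mu=-[P^\da\lambda]_{k+1}.
\ee
Replacing $\lambda$ by $\lambda+\mu$ preserves $G=O_{k+1}$ and gives $P^\da\lambda=O_{k+2}$. This completes the induction. The limit is a formal power series solution of \eqref{fixed} with
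\be\label{first}
\E=-\sum_j\epsilon_j\,U_0^\da\lambda^{(j)}+O_2 .
\ee

This series may diverge, so we apply Lemma 2 of Appendix~\ref{app}. Choose the jet order large enough to determine both the given neighborhood and the $N$-jet of $\E$. The lemma gives a convergent family of jets $\zeta(x,\epsilon)$ that agrees with the formal family to first order at $(x_0,0)$. Off the zero set of a nonzero analytic function $\Delta(x,\epsilon)$, its members are jets of exact analytic solutions.

By \eqref{first}, the map from $\epsilon$ to the $N$-jet of $\E$ evaluated on $\zeta(x,\epsilon)$ has injective differential at $(x_0,0)$. It still does at a nearby point $(x_1,\epsilon_*)$ with $\Delta\neq0$. Letting $\epsilon$ vary near $\epsilon_*$ gives the required family. Since $M>0$, the family contains solutions with $\E\neq0$. \hfill$\square$

\medskip
Parts (iii) and (iv) are proved in \S\ref{ssec:count}.

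\subsection{Extension to completeness on shell}

Part (i) assumes \eqref{crit} off shell, whereas part (ii) assumes that it fails on shell. In between are conditions that become complete only by virtue of the EOMs. Call a genuine solution $\phi_0$ \emph{isolated} at $x_0$ if some neighborhood of the jet of $(\phi_0,0)$ at $x_0$ contains no jet of a spurious solution.

\medskip
\noindent{\bf Proposition 1.} {\it
Suppose that, near the jet of $\phi_0$ at $x_0$, there is an operator $Z(\phi)$ with analytic coefficients such that the coefficients of $ZP^\da-1$ are analytic combinations of $\E$, $f$ and their derivatives. Then $\phi_0$ is isolated at $x_0$, even among smooth solutions.}

\medskip
The argument is an analytic counterpart of Levi's lemma in differential algebra~\cite{Levi}.

\medskip
\noindent{\it Proof.}
On a solution of \eqref{fixed}, we have $\lambda=-(ZP^\da-1)\lambda$, $f=0$ and $\E=-U^\da\lambda$. Hence $\lambda$ equals a quadratic form in its own derivatives up to some order $s$, with coefficients analytic in a finite jet of $\phi$. At a given point, let $\nu_a$ be the largest modulus of a derivative of $\lambda$ of order $a$. Differentiating $j\le2s$ times gives
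\be\label{quad}
\nu_j\le c\,\max\{\nu_a\nu_b:\ a,b\le3s,\ a+b\le j+2s\},
\ee
where the constant $c$ is uniform on a neighborhood of the jet of $\phi_0$.

Shrink the neighborhood of $(\phi_0,0)$ so that $\nu_a<\delta\equiv1/(2c)$ for $a\le3s$. The bounds
\be\label{weights}
\nu_a\le\delta\,\tau^{\max(2s+1-a,\,0)}\qquad(a\le3s)
\ee
then hold with $\tau=1$. If they hold for some $\tau\in(0,1]$, then \eqref{quad} gives, for $j\le2s$,
\be
\nu_j\le c\,\delta^2\tau^{2s+2-j}\le\tfrac12\,\delta\,\tau^{2s+1-j}.
\ee
So \eqref{weights} also holds with $\tau$ replaced by $2^{-1/(2s+1)}\tau$. Iteration yields $\nu_0=0$. The neighborhood is open, so $\lambda$ vanishes near the point, and so does $\E$. \hfill$\square$

\section{Criterion for integration-free gauge fixing}
\label{sec:crit}

In this section we take $m_g=m$ and assume (H2).

\subsection{Setup}

The ring $\Dr$ is a Noetherian domain. We call a square matrix over it nonsingular if it is invertible over the skew field of fractions. Let $\M$ be a finitely generated torsion $\Dr$-module. The derivatives of order at most $N$ of a finite generating set span a $K$-space whose dimension, for large $N$, is a polynomial of the form
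\be
e(\M)\,\frac{N^{D-1}}{(D-1)!}+O(N^{D-2}).
\ee
We use the following standard properties~\cite[Ch.~2]{Bjork}. The number $e(\M)$ is a nonnegative integer, is independent of the generators, and is additive in short exact sequences. Moreover, $e(\M)=0$ implies ${\rm Ext}^1(\M,\Dr)=0$, since the grade and the dimension of a nonzero module add up to $D$.

For a nonsingular $m\times m$ matrix $A$, put $\deg A=e(\Dr^m/\Dr A)$. By (F2), this is the number of functions of $D-1$ variables in the general solution of $Au=0$. It is the degree of the Sato-Kashiwara determinant~\cite{SK}. The next lemma is essentially known; in particular, (d) contains Janet's conjecture, proved by Johnson~\cite{Johnson}. We include the short proof.

\medskip
\noindent{\bf Lemma 1.} {\it For nonsingular $A$ and $B$:
(a) $\deg AB=\deg A+\deg B$;
(b) $\deg A^\da=\deg A$;
(c) $\deg A$ is at most the sum of the orders of the columns of $A$;
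(d) every nonzero submodule of $\Dr^m/\Dr A$ has $e\ge1$.}

\medskip
\noindent{\it Proof.}
(a) Right multiplication by $B$ identifies $\Dr^m/\Dr A$ with $\Dr B/\Dr AB$. This is the kernel of $\Dr^m/\Dr AB\to\Dr^m/\Dr B$, so additivity applies.

(b) The degree of a scalar operator is its order. By additivity, the degree of a triangular matrix is the sum of the orders of its diagonal entries. Thus (b) holds for triangular matrices, and also for permutation matrices. Any two nonzero elements of $\Dr$ have a nonzero common left multiple. Gaussian elimination therefore gives $B_k\cdots B_1A=T$, where $T$ and all the $B_j$ are of these two types. Now apply (a) to this identity and to its adjoint.

(c) Let row $a$ have order $r_a$. The derivatives of order at most $N-r_a$ of the rows are linearly independent over $K$. The dimension that defines $\deg A$ is therefore at most $\sum_a\big[\binom{N+D}{D}-\binom{N-r_a+D}{D}\big]$. This gives $\deg A\le\sum_ar_a$, and (b) turns rows into columns.

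(d) Let $\mathcal S$ be a submodule with $e(\mathcal S)=0$. Then ${\rm Ext}^1(\mathcal S,\Dr)=0$, and ${\rm Hom}(\mathcal S,\Dr)=0$ because $\mathcal S$ is torsion. Applying ${\rm Hom}(\mathcal S,\cdot)$ to $0\to\Dr^m\to\Dr^m\to\Dr^m/\Dr A\to0$ gives ${\rm Hom}(\mathcal S,\Dr^m/\Dr A)=0$. Hence $\mathcal S=0$. \hfill$\square$

\subsection{Counting and the rank test}
\label{ssec:count}

\noindent{\it Proof of (iii) and (iv).}
Since $P_0^\da=R_0^\da U_0^\da$, the quotient $\mathcal S=\Dr U_0^\da/\Dr P_0^\da$ is a submodule of $\Dr^m/\Dr P_0^\da$. It is nonzero exactly when the gauge fixing is not integration-free. Equation \eqref{count} holds with $\sigma=e(\mathcal S)$, and Lemma 1(d) gives $\sigma\ge1$. This proves (iii).

By (F2), completeness is equivalent to $\Dr P_0=\Dr^m$, i.e., to $P_0$ having a left inverse over $\Dr$. Such an inverse is two-sided, because it is so over the skew field. Completeness thus implies $U_0=P_0(P_0^{-1}U_0)$. Conversely, if $U_0V=1$ and $U_0=P_0Q$, then $P_0QV=1$. Finally, $U_0V=1$ gives $\Dr U_0^\da=\Dr^m$, so that $\sigma=\deg P_0^\da=\deg P_0$. This proves (iv). \hfill$\square$

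\medskip
Both properties can be decided by ordinary linear algebra.

\medskip
\noindent{\bf Proposition 2.} {\it
Let $P_0$ have order $r$ and $U_0$ have order $\ell$. Let $T_s$ be the matrix over $K$ whose rows list the coefficients of the derivatives of order at most $s$ of the rows of $P_0^\da$.
\begin{enumerate}
\item[(a)] The gauge fixing is integration-free at $\phi_0$ if and only if appending the coefficients of the rows of $U_0^\da$ does not raise the rank of $T_{(m-1)r+\ell}$.
\item[(b)] It is complete at $\phi_0$ if and only if appending the rows of the identity operator does not raise the rank of $T_{(m-1)r}$.
\end{enumerate}}

\noindent{\it Proof.}
The test in (a) says that $Q^\da P_0^\da=U_0^\da$ has a solution of order at most $(m-1)r+\ell$. So it suffices to show that any solution of $U_0=P_0Q$ obeys this bound. We imitate Cramer's rule.

Suppose that $Q_{ij}\ne0$. Let $B$ be the identity matrix with column $i$ replaced by column $j$ of $Q$. After reordering, $B$ is triangular, and $\deg B$ is the order of $Q_{ij}$. The product $P_0B$ is $P_0$ with column $i$ replaced by column $j$ of $U_0$. Lemma 1(a) and (c) then give
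\be
{\rm ord}\,Q_{ij}=\deg(P_0B)-\deg P_0\le(m-1)r+\ell .
\ee
For (b), replace $U_0$ by the identity. \hfill$\square$

\medskip
The bound $(m-1)r$ is optimal. It is attained by the inverse of $1-S\,\pa_1^r$, where $S$ is the nilpotent $m\times m$ shift matrix. For $m=1$, test (b) reduces to the condition of~\cite{MST} that $P$ contain no derivatives. Invertibility can also be decided with Janet bases~\cite{Robertz}. The advantage of Proposition 2 is that its size is known in advance and is the same for all backgrounds, which we now exploit.

\subsection{Equivalence for the nonlinear theory}

Let $\G$ be the set of jets of analytic solutions of $\E=f=0$ in some open region. We assume the regularity condition customary in gauge theory~\cite{HT}: an analytic function that vanishes on $\G$ near a point is locally a combination of $\E$, $f$ and their derivatives.

\medskip
\noindent{\bf Corollary 1.} {\it
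Assume regularity. Let $m_g=m$, and suppose that (H1) and (H2) hold and $U$ has a differential right inverse on every solution in $\G$. Then the genuine solutions are isolated on a dense subset of $\G$ if and only if the gauge fixing is complete on a dense subset of $\G$.}

\medskip
\noindent{\it Proof.}
By (ii) and (iv), the gauge fixing is complete at every isolated solution. This gives one direction.

For the other, take any nonempty open subset of $\G$. The two matrices in Proposition 2(b), with $r$ the order of $P$, have entries analytic in a finite jet. Shrink the subset so that both have constant rank on it. It contains a jet of a solution at which the gauge fixing is complete, and hence the jets of that solution at nearby generic points. The two ranks are therefore equal. The ordinary Cramer rule now gives an operator $Z$, with analytic coefficients, such that $ZP^\da=1$ on $\G$ near a point of the subset. By regularity, Proposition 1 applies at that point. \hfill$\square$

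\section{Applications to gravity and Yang-Mills theory}
\label{sec:app}

\subsection{Backgrounds with symmetries}

\noindent{\bf Corollary 2.} {\it
Let $m_g=m$, and let (H1) and (H2) hold at $\phi_0$. If $R_0\xi=0$ has a nonzero analytic solution, then exact spurious solutions accumulate at $\phi_0$, and they depend on at least one function of $D-1$ variables.}

\medskip
\noindent{\it Proof.}
If $U_0=P_0Q$, then $P_0=P_0QR_0$. Since $P_0$ is nonsingular, $QR_0=1$, which is impossible when $R_0$ has a kernel. Now apply (ii) and (iii). \hfill$\square$

\medskip
Hypothesis (H1) holds on every analytic solution of the Yang-Mills equations and, for $D\ge3$, of the vacuum Einstein equations with any cosmological constant. This follows from the usual Cauchy-Kovalevskaya construction. One solves the linearized constraints with source on a spacelike surface and evolves in the temporal or synchronous gauge. Conservation of the source then propagates the constraints.

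Consider therefore any $D$ local gauge conditions, of any differential order, that are analytic and accessible at the Minkowski, de Sitter, Schwarzschild or Kerr metric. Inserting them in the Einstein-Hilbert action creates exact non-Einstein solutions arbitrarily close to that metric. The same holds for Yang-Mills theory near the trivial connection. This is consistent with the completeness of the Newtonian and Regge-Wheeler gauges found in~\cite{MST}, which holds mode by mode and involves division by wave numbers, a nonlocal operation.

For example, in the synchronous gauge, $P\xi$ is equivalent to $(\pa_t\xi^0,\ \pa_t\xi^i-g^{ij}\pa_j\xi^0)$. This operator is triangular, so $\sigma=D$. The count matches the energy and momentum densities found in~\cite{KMR}.

\subsection{Zero-shift gauge}

For partial gauge fixings, completeness is not necessary even when the conditions contain no derivatives. Take any generally covariant action for a metric and tensor matter fields, and impose only $g_{0i}=0$. Each of the transformations $\xi^0(t)$ and $\xi^i(\vec x)$ preserves this condition. Thus no choice of $D-1$ components of $\xi^\mu$ is determined uniquely, and the gauge fixing is incomplete in the sense of~\cite{MST}.

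Put $h^{ij}=-g_{00}\,g^{ij}$. Let $W$ be the Wronskian with respect to $t$ of the $q=(D-1)(D+2)/2$ functions
\be\label{list}
h^{ij}\quad(i\le j),\qquad \pa_ih^{ij}.
\ee

\noindent{\bf Proposition 3.} {\it
A smooth solution of the action with $g_{0i}=0$ satisfies all the original EOMs wherever $W\neq0$. Near any point of any Lorentzian spacetime, there are coordinates with $g_{0i}=0$ and $W\ne0$.}

\medskip
\noindent{\it Proof.}
Let $\E^{\mu\nu}$ be the tensor density obtained by varying the metric. Only $\E^{0i}$ can be nonzero. Using the matter equations, the Noether identity reads
\be
\pa_\mu\E^\mu{}_\nu-\tfrac12\,\E^{\alpha\beta}\pa_\nu g_{\alpha\beta}=0 ,
\ee
and its second term vanishes because $g_{0i}=0$. With $w_j=g_{ji}\E^{0i}$, it becomes
\be
\pa_tw_j=0,\qquad h^{ij}\pa_iw_j+(\pa_ih^{ij})\,w_j=0 .
\ee
At fixed $\vec x$, the second equation is a linear relation among the functions \eqref{list}, with $t$-independent coefficients $\pa_{(i}w_{j)}$ and $w_j$. Hence $w_j=0$ wherever $W\ne0$.

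For the second claim, begin with flat space in inertial coordinates $(T,X^i)$. Take a function $\chi$ that vanishes at $T=0$, and set $t=T-\eta\,\pa_T\chi$ for small $\eta$. Let $x^i$ be constant along the curves orthogonal to the surfaces of constant $t$, with $x^i=X^i$ at $T=0$. Then $g_{0i}=0$ exactly. To first order in $\eta$, we have $T=t+\eta\,\pa_t\chi$ and $X^i=x^i+\eta\,\pa_i\chi$, so
\be
h^{ij}=\delta^{ij}+2\eta\,(\ddot\chi\,\delta^{ij}-\pa_i\pa_j\chi)+O(\eta^2).
\ee
Choose $\chi=\frac12a_{ij}(t)x^ix^j+b_i(t)x^i$ with $a_{ij}$ symmetric and $b_i(0)=0$. At $\vec x=0$, this gives $h^{ij}=\delta^{ij}-2\eta a_{ij}$ and $\pa_ih^{ij}=2\eta\ddot b_j$, up to $O(\eta^2)$.

Set $a_{11}=0$, and let the other independent $a_{ij}$ and the $\ddot b_j$ be the monomials $t,t^2,\dots,t^{q-1}$. Subtracting $h^{11}$ from the other diagonal components does not change $W$. At the origin we then find $W=c\,\eta^{q-1}+O(\eta^q)$ with $c\neq0$.

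For a general metric, rescale normal coordinates around the given point. Up to a constant factor, which does not affect $h^{ij}$, the metric converges to the flat one with all its derivatives. The construction depends continuously on the metric, so $W\neq0$ persists. \hfill$\square$

\medskip
The standard slicings of flat and homogeneous isotropic spacetimes have $W=0$, so the effect is not visible there. Moncrief and Teitelboim~\cite{MT} derived the momentum constraints from the Hamiltonian constraint imposed for all lapse functions. Proposition 3 shows that, given the evolution equations, a single slicing with $W\neq0$ suffices. The mechanism is an explicit instance of Gromov's observation that generic underdetermined operators have differential right inverses~\cite[\S2.3.8]{Gromov}.

\section{Comments on recent works}
\label{sec:comments}

The advice of~\cite{MST} to avoid incomplete gauge fixings in the action is justified by (ii) and (iv) for derivative-free conditions that fix all the gauge functions. The first toy model and Proposition 3 show that neither restriction can be removed.

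The proof in~\cite{MST} assumes that unique solvability of $P\xi=0$ supplies a differential inverse of $P$. We established this step in \S\ref{ssec:count}, with uniqueness required on every open set. That requirement matters: $t\pa_t+1$ has no smooth zero mode across $t=0$, but its adjoint $-t\pa_t$ annihilates constants.

The relaxed constraints of~\cite{KMR,GR} were obtained in particular gauges. Corollary 2 shows that, near a symmetric background, no other local fixing of all the gauge functions avoids spurious solutions.

For differential conditions, one can also vary within the constrained class of fields without multipliers~\cite{AL}. This is a different variational principle, and our theorem does not address it. Finally, Proposition 2(b) applies to any square linear operator with analytic coefficients. It therefore tests the linearization of a field transformation with derivatives, of the kind studied in~\cite{Babichev}, for any number of fields and any order.

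\section{Conclusions}
\label{sec:conc}

We have shown that gauge fixing at the action level is governed by the condition $U=PQ$. When it holds on the gauge surface, no EOM is lost. When it fails at an analytic solution satisfying (H1)--(H3), the nonlinear theory acquires exact spurious solutions arbitrarily close to that solution. If all the gauge functions are fixed, (H3) is automatic, the spurious solutions depend on at least one function of $D-1$ variables, and a finite rank test decides the condition.

The converse is local and analytic, and boundary conditions may remove the solutions that it produces. Two cases remain open. One is that of partial gauge fixings that are not integration-free and violate (H3). The other is that of conditions satisfying $U=PQ$ only on shell, outside the scope of Proposition 1.

\appendix

\section{From formal to exact solutions}
\label{app}

The following lemma is a real-analytic version of the generic existence theorems of differential algebra~\cite{Ritt,Seidenberg,Malgrange}. We prove it in the form needed above.

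\medskip
\noindent{\bf Lemma 2.} {\it
Let $F=0$ be a finite system of real-analytic partial differential equations for unknowns $u$. Let $\hat u\in\mathbb R[[x,\epsilon]]$ be a formal solution, whose jet $z_0$ at $x=\epsilon=0$ lies in the domain of $F$. For every sufficiently large $k$, there are a convergent series $\zeta(x,\epsilon)$, with values in the $k$-jets at $x$, and a nonzero convergent series $\Delta(x,\epsilon)$ with the following properties. The series $\zeta$ agrees with the $k$-jet of $\hat u$ to first order in $(x,\epsilon)$. For small $(x,\epsilon)$ with $\Delta\ne0$, the point $\zeta(x,\epsilon)$ is the $k$-jet at $x$ of an analytic solution of $F=0$.}

\medskip
We use two published theorems. Rank the derivatives $\pa^\alpha u^A$ first by $|\alpha|$, then lexicographically by $\alpha$, and then by $A$.

\emph{Riquier's theorem}~\cite[Ch.~VIII]{Ritt},~\cite{RRW}. Consider finitely many analytic equations $v=g_v$, where no left-hand side is a derivative of another. Call the left-hand sides and their derivatives principal, and all other derivatives parametric. Suppose that each $g_v$ depends only on $x$ and on parametric derivatives ranked below $v$. Suppose also that, for any two left-hand sides with the same unknown, the two expressions for their least common derivative agree identically once principal derivatives are eliminated. Then there is a local analytic solution with prescribed values of the parametric derivatives at a point in the domain of the $g_v$, provided that only finitely many of these values are nonzero.

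\emph{Artin's theorem}~\cite{Artin}. A formal power series solution of finitely many analytic equations, involving no derivatives, can be approximated to any order by convergent solutions.

\medskip
\noindent{\it Proof of Lemma 2.}
Let $F$ have order $k_0$. For $k\ge k_0$, let $\A_k$ be the ring of polynomials in the derivatives of orders $k_0+1,\dots,k$, whose coefficients are analytic germs at $z_0$ in the $k_0$-jet. This ring is Noetherian. Substitution of $\hat u$ defines a homomorphism $\gamma:\A_k\to\mathbb R[[x,\epsilon]]$, whose kernel $\p_k$ is a prime ideal containing $F$. The total derivatives satisfy $\gamma D_\mu=\pa_\mu\gamma$, so $D_\mu\p_k\subset\p_{k+1}$.

Let $\mathbb F$ be the fraction field of $\mathbb R[[x,\epsilon]]$. Let $\Omega_k$ be the $\mathbb F$-space with basis $dv$, where $v$ runs over the derivatives of order at most $k$. Put
\be
\delta a=\sum_v\gamma\Big(\frac{\pa a}{\pa v}\Big)dv,\qquad
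V_k={\rm span}_{\mathbb F}\,\delta\p_k\subset\Omega_k .
\ee
Call $v$ principal if it is the highest-ranked derivative in a nonzero element of some $V_k$, and parametric otherwise.

\emph{Step 1: the principal derivatives.}
We claim that $V_{k+1}\cap\Omega_k=V_k$. A linear form on $\Omega_k$ that annihilates $V_k$ defines a derivation from the fraction field of $\gamma(\A_k)$ to $\mathbb F$. In characteristic zero, this extends to a derivation $\vartheta$ on the fraction field of $\gamma(\A_{k+1})$. The form $dv\mapsto\vartheta(\gamma v)$ on $\Omega_{k+1}$ extends the original one. It annihilates $V_{k+1}$ by the Leibniz rule, since $\A_{k+1}$ is a polynomial ring over $\A_k$. This proves the claim.

Consequently, the principal derivatives of order at most $k$ are exactly the pivots of the echelon form of $V_k$. Total differentiation commutes with $\delta$ and respects the ranking, so derivatives of principal derivatives are principal. By Dickson's lemma, all principal derivatives are derivatives of finitely many minimal ones. Take $k>k_0$ to be at least twice the largest order of these.

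\emph{Step 2: the zero set of $\p_l$ for $l=k-1,k$.}
Choose generators $b_i$ of $\p_l$, and among them elements $a_j$ such that the $\delta a_j$ form a basis of $V_l$. Let $\Delta_l$ be the minor of $(\pa a_j/\pa v)$ on the principal columns, so that $\gamma\Delta_l\neq0$. For each $w$ that is a coordinate $x^\mu$ or a parametric derivative, Cramer's rule gives a vector field
\be
X_w=\Delta_l\frac{\pa}{\pa w}+\sum_{v\ \rm principal}c_{wv}\frac{\pa}{\pa v},
\qquad c_{wv}\in\A_l,\qquad X_wa_j=0 .
\ee
For $b\in\p_l$, differentiating $\gamma b=0$ gives $\gamma(\pa b/\pa x^\mu)=-\sum_v\gamma(\pa b/\pa v)\,\pa_\mu\gamma v$. Thus the full differential of $b$, evaluated on $\hat u$, is a combination of those of the $a_j$. It follows that $X_wb_i\in\p_l$. The reduced echelon form of $V_l$ also shows that $c_{wv}\in\p_l$ whenever $w$ is a derivative ranked above $v$.

These finitely many ideal memberships are identities on a neighborhood of $z_0$. We shrink it so that the same is true of $F\in\p_k$, and of the membership in $\p_k$ of the generators of $\p_{k-1}$ and their first total derivatives. Let $z_1$ be a real zero of the generators of $\p_k$ in this neighborhood, with $\Delta_{k-1}\Delta_k\ne0$.

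Near $z_1$ or its projection, the equations $a_j=0$ define a manifold $Y_l$. It is a graph $v=g_v$ over $x$ and the parametric derivatives, with coordinate vector fields $X_w/\Delta_l$. Along these fields, the $b_i$ obey linear homogeneous ordinary differential equations. They vanish at $z_1$, and hence on $Y_l$. So $Y_l$ is locally the zero set of $\p_l$.

Since $\pa g_v/\pa w=c_{wv}/\Delta_l$, each $g_v$ depends only on $x$ and on parametric derivatives ranked below $v$. Moreover, $Y_k$ projects into $Y_{k-1}$, and by Step 1 this projection is locally onto.

\emph{Step 3: existence of a solution through $z_1$.}
Let $a$ be an analytic function of order at most $k-1$ that vanishes on $Y_k$ near $z_1$. It then vanishes on $Y_{k-1}$, so it is an analytic combination of the defining functions $a_j\in\p_{k-1}$. Therefore $D_\mu a$ vanishes on $Y_k$. By induction, all total derivatives of $v-g_v$ of jet order at most $k$ vanish on $Y_k$.

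Consider the system $v=g_v$ for the minimal principal derivatives. Its integrability conditions have order at most $k$. After principal derivatives are eliminated, they become functions of $x$ and the parametric derivatives that vanish on $Y_k$. These variables are free coordinates on $Y_k$, so the conditions hold identically.

Riquier's theorem now gives an analytic solution whose parametric derivatives up to order $k$ are those of $z_1$. The differentiated equations determine the principal derivatives from the parametric ones, and they hold on $Y_k$. Hence the $k$-jet of the solution passes through $z_1$ and stays in $Y_k$. In particular, the solution satisfies $F=0$.

\emph{Step 4: existence of the points $z_1$.}
The $k$-jet of $\hat u$ is a formal solution, in the variables $(x,\epsilon)$, of the analytic equations $b_i=0$ that generate $\p_k$. Artin's theorem gives a convergent solution $\zeta(x,\epsilon)$ agreeing with it to any prescribed order. Since $\gamma(\Delta_{k-1}\Delta_k)\neq0$, a high enough order ensures that $\Delta\equiv(\Delta_{k-1}\Delta_k)(\zeta)$ is a nonzero series. Steps 2 and 3 apply to $z_1=\zeta(x,\epsilon)$ for all small $(x,\epsilon)$ with $\Delta\ne0$. \hfill$\square$

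\begin{thebibliography}{99}
\bibitem{MST} H.~Motohashi, T.~Suyama and K.~Takahashi, Phys.\ Rev.\ D {\bf 94}, 124021 (2016), arXiv:1608.00071.
\bibitem{HT} M.~Henneaux and C.~Teitelboim, {\it Quantization of Gauge Systems} (Princeton University Press, 1992).
\bibitem{Pons} J.~M.~Pons, arXiv:hep-th/9510044; arXiv:0909.4151.
\bibitem{Lagos} M.~Lagos, M.~Ba\~nados, P.~G.~Ferreira and S.~Garc\'ia-S\'aenz, arXiv:1311.3828.
\bibitem{Manchanda} G.~S.~Manchanda, ``A note on complete gauge-fixing and the constraint algebra,'' arXiv:2604.16990.
\bibitem{KMR} D.~E.~Kaplan, T.~Melia and S.~Rajendran, ``The classical equations of motion of quantized gauge theories,'' arXiv:2305.01798; arXiv:2307.09475.
\bibitem{GR} A.~Golovnev and K.~Russkov, ``Revisiting the relaxation of constraints in gauge theories,'' arXiv:2505.02468.
\bibitem{LP} E.~Lausdei and E.~Pajer, ``Counting degrees of freedom in open effective theories,'' arXiv:2605.23375.
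\bibitem{Linear} ``Physical solutions and degrees of freedom of linear gauge systems,'' arXiv:2612.32985.
\bibitem{Ritt} J.~F.~Ritt, {\it Differential Algebra} (American Mathematical Society, 1950).
\bibitem{RRW} C.~J.~Rust, G.~J.~Reid and A.~D.~Wittkopf, ``Existence and uniqueness theorems for formal power series solutions of analytic differential systems,'' in {\it Proceedings of ISSAC 1999}, p.~105.
\bibitem{Robertz} D.~Robertz, {\it Formal Algorithmic Elimination for PDEs}, Lecture Notes in Mathematics 2121 (Springer, 2014).
\bibitem{Artin} M.~Artin, Invent.\ Math.\ {\bf 5}, 277 (1968).
\bibitem{SK} M.~Sato and M.~Kashiwara, Proc.\ Japan Acad.\ {\bf 51}, 17 (1975).
\bibitem{Johnson} J.~Johnson, Trans.\ Amer.\ Math.\ Soc.\ {\bf 242}, 329 (1978).
\bibitem{Bjork} J.-E.~Bj\"ork, {\it Rings of Differential Operators} (North-Holland, 1979).
\bibitem{Seidenberg} A.~Seidenberg, Proc.\ Amer.\ Math.\ Soc.\ {\bf 9}, 159 (1958).
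\bibitem{Malgrange} B.~Malgrange, {\it Syst\`emes diff\'erentiels involutifs}, Panoramas et Synth\`eses 19 (Soci\'et\'e Math\'ematique de France, 2005).
\bibitem{Levi} H.~Levi, Trans.\ Amer.\ Math.\ Soc.\ {\bf 51}, 532 (1942).
\bibitem{MT} V.~Moncrief and C.~Teitelboim, Phys.\ Rev.\ D {\bf 6}, 966 (1972).
\bibitem{Gromov} M.~Gromov, {\it Partial Differential Relations} (Springer, 1986).
\bibitem{AL} V.~A.~Abakumova and S.~L.~Lyakhovich, ``Conditional principle of least action: gauge algebra and Noether's second theorem,'' arXiv:2611.19097.
\bibitem{Babichev} E.~Babichev, K.~Izumi, N.~Tanahashi and M.~Yamaguchi, arXiv:1907.12333; arXiv:2109.00912.
\end{thebibliography}

\end{document}
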